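# Free closures and finite presentations of exponential fields of arbitrary cardinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirby proved that a finitely generated strong extension of a countable ELA-field is finitely presented, and that a countable ELA-field has a unique strong exponential-algebraic closure. Both results rest on a uniqueness theorem for free ELA-closures. We prove all three in every cardinality and for every kernel. We deduce the conjecture of Aslanyan, Henderson, Kamsma and Kirby that strong independence is stable on all ELA-fields. We also give a necessary and sufficient condition for a countable partial exponential field to have a unique free ELA-closure, and show that in cardinality ℵ₁ uniqueness can be independent of ZFC.

## 1. Introduction

A *partial E-field* is a field $F$ of characteristic 0 with a $\mathbb Q$-subspace $D(F)$ and a homomorphism $\exp:D(F)\to F^\times$. We write $I(F)$ for the image of $\exp$. It is an *LA-field* if $F$ is algebraically closed and $I(F)=F^\times$, and an *ELA-field* if also $D(F)=F$.

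**Throughout, $I(F)$ contains the group $\mu$ of all roots of unity, and all extensions and embeddings preserve the kernel of $\exp$.**

For a finite tuple $x$ in the domain of an extension $K$ of $F$, put $\hat x=(x,e^x)$ and
$$\delta(x/F)=\operatorname{td}(\hat x/F)-\operatorname{ldim}_{\mathbb Q}(x/D(F)).$$
The extension is *strong*, written $F\lhd K$, if $\delta(x/F)\ge0$ for all such $x$. This agrees with [Ki] under the convention made there that $F$ is algebraic over $D(F)\cup I(F)$.

A *free ELA-closure* of $F$ is a strong ELA-extension that is generated by $F$ as an ELA-field. The fields $F^{ELA}$ of [Ki, Construction 2.13] are of this kind.

### Previously known results

* Kirby [Ki, Theorem 2.18] proved that the free ELA-closure is unique if $F$ is finitely generated, or finitely generated over a **countable** LA-field. He remarked that the general case seems more difficult. His finite presentation theorem [Ki, Definition 3.9, Theorem 3.11] and his strong exponential-algebraic closure [Ki, Theorem 6.2] are accordingly confined to countable fields.
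* Bays and Kirby [BK, §4] extended uniqueness to Γ-fields, with the same countability restriction.
* Kirby and Zilber [KZ, Proposition 3.13] proved uniqueness in all cardinalities when the kernel is *very full*, that is, algebraically compact. Such kernels have size at least $2^{\aleph_0}$, so this excludes $\mathbb C_{\exp}$ and Zilber's fields. The strong exponential-algebraic closure is likewise known for $\aleph_0$-saturated kernels; see [Ki2].
* Aslanyan, Henderson, Kamsma and Kirby proved that strong independence is stable on ELA-fields with very full kernel. They conjectured that this hypothesis can be removed [AHKK, Theorem 1.4, Conjecture 1.5].

### New results

Write $k^a$ for the algebraic closure of $k$. Following [BZ], fields $L_1,\dots,L_n$ are *from an independent system* if $L_i=\mathbb Q(J_i)^a$, where $\bigcup_i J_i$ is algebraically independent. Call $F$ *admissible* if it is finitely generated as a field over $\mathbb Q(I(F))$ and
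$$I(F)=\mu\,\Gamma\,L_1^\times\cdots L_n^\times,$$
where $n\ge0$, the $L_i$ are from an independent system, and $\Gamma$ is a divisible group of finite rank. For example, every finitely generated extension of an LA-field is admissible.

**Theorem A.** *An admissible partial E-field $F$, of any cardinality, has a unique free ELA-closure up to isomorphism over $F$.*

**Theorem B.** *Let $F$ be any ELA-field. A finitely generated ELA-extension $K$ of $F$ is finitely presented if and only if $\delta(\cdot/F)$ is bounded below on $K$. In particular, every finitely generated strong ELA-extension of $F$ is finitely presented.*

**Theorem C.** *Every ELA-field $F$ has a strongly exponentially-algebraically closed strong extension $F^\sim$ that embeds strongly over $F$ in every other such extension. This property determines $F^\sim$ up to isomorphism over $F$.*

In particular $\mathbb C_{\exp}^\sim$ is well defined.

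**Theorem D.** *Strong independence is a stable independence relation on the category of all ELA-fields and strong embeddings. Over an ELA-field $F$ there are exactly $|F|$ Galois types of finite tuples.*

This proves [AHKK, Conjecture 1.5]. The last theorem describes the limits of uniqueness. Closures are counted up to isomorphism over the base.

**Theorem E.**

1. *A countable partial E-field $F$ has a unique free ELA-closure if and only if $L^\times/I(F)$ is free abelian for every finite field extension $L/F$. Otherwise it has exactly $2^{\aleph_0}$.*
2. *Let $F$ be an ELA-field with kernel $Z$, and let $H$ be a torsion-free abelian group. There is a strong partial E-field extension $F_H$ of $F$, of cardinality $|F|+|H|$, whose free ELA-closures are in bijection with $\operatorname{Ext}(H,Z)$. Consequently uniqueness can be independent of ZFC, even with cyclic kernel and in cardinality $\aleph_1$.*
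3. *Theorem A is false if the $L_i$ are allowed to be arbitrary algebraically closed fields.*

The example for (3) also gives a negative answer to the question in [BZ, Remark 2.1], whether the thumbtack lemma holds without an independence hypothesis.

The main step is to reduce the classification of free ELA-closures to that of covers of a single multiplicative group (Theorem 4.2). The arithmetic input is the following. An abelian group is *locally free* if its subgroups of finite rank are free.

**Fact 1.1** (Zilber [Zi]; Bays–Zilber [BZ, Propositions 2.4 and 2.5]). *Let $L_1,\dots,L_n$, $n\ge0$, be from an independent system in characteristic 0. If $L$ is finitely generated over $\mathbb Q(\mu)L_1\cdots L_n$, then $L^\times/\mu L_1^\times\cdots L_n^\times$ is locally free.*

## 2. Notation and standard facts

Subspaces of an ELA-field $K$ are $\mathbb Q$-subspaces containing the kernel. For a subspace $A$, let $\langle A\rangle$ be the field $\mathbb Q(A,\exp A)$ with exponential domain $A$. We put $\delta(x/A)=\delta(x/\langle A\rangle)$, and call $A$ strong if $\langle A\rangle\lhd K$. Since $\delta(x/A)$ depends only on the span of $x$ over $A$, we also write $\delta(X/A)$ for a subspace $X$ of finite dimension over $A$.

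We write $\mathbb Qx$ for the span of $x$, and $F\langle x\rangle$ for the partial E-field generated by $x$ over $F$. The smallest ELA-subfield containing a set $X$ and the kernel is $\operatorname{cl}(X)$.

We use the following standard facts; see [Ki, §§2, 7] and [AHKK, §3].

* **(P1)** $\delta(x,y/F)=\delta(x/F)+\delta(y/F\langle x\rangle)$, and $\delta(X/A)\le\delta(X/X\cap A)$.
* **(P2)** Strongness is transitive, and the union of a chain of strong extensions is strong over each member. Directed unions of strong partial E-subfields are strong. Intersections of strong subspaces are strong.
* **(P3)** If $F\lhd K$ and $\delta(a/F)=0$, then $F\langle a\rangle\lhd K$. If $\delta(\cdot/F)$ is bounded below on $K$, every finite tuple extends to a finite tuple $a$ with $F\langle a\rangle\lhd K$: choose the extension with $\delta(a/F)$ least.

## 3. Covers

A *partial cover* $(k,D)$ consists of a field $k$ of characteristic 0, an abstract $\mathbb Q$-vector space $D$, and a homomorphism $\operatorname{ex}:D\to k^\times$ whose image $I$ contains $\mu$. It is a *cover* if $k=k^a$ and $I=k^\times$. An isomorphism is a pair $(\sigma,f)$, consisting of a field isomorphism and a linear isomorphism, that commutes with $\operatorname{ex}$.

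A partial E-field gives a partial cover by forgetting the inclusion $D(F)\subseteq F$. Admissibility is defined for partial covers exactly as above.

A *completion* of $(k,D)$ is a cover $(k^a,W)$ extending it with the same kernel. We say $(k,D)$ is *determined* if all its completions are isomorphic over it. In that case any isomorphism from $(k,D)$ to another partial cover extends to any given completions.

A *division system* below a tuple $c$ is a sequence of tuples $(c_m)_{m\ge1}$ with $c_1=c$ and $c_{jm}^j=c_m$. Completions exist. Indeed, choose representatives $c_i$ for a basis of the $\mathbb Q$-vector space $(k^a)^\times/I$. Put $W=D\oplus\bigoplus_i\mathbb Qw_i$, and let $(\operatorname{ex}(w_i/m))_m$ be any division system below $c_i$.

Let $T=\varprojlim\mu_m$, written additively. For a field $L\supseteq\mu$ with absolute Galois group $G_L$, and $c\in(L^\times)^r$, the Kummer homomorphism is
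$$\rho_c:G_L\to T^r,\qquad \tau\mapsto(\tau c_m/c_m)_m.$$
The division systems below $c$ form a $T^r$-torsor, on which $G_L$ acts through $\rho_c$. Two systems agree at level $m$ exactly when their ratio lies in $mT^r$.

**Lemma 3.1.** *Let $I$ be a divisible group with $\mu\subseteq I\subseteq L^\times$. Then $L^\times/I$ is locally free if and only if $\rho_c(G_L)$ is open for every finite tuple $c$ from $L^\times$ that is multiplicatively independent modulo $I$.*

*Proof.* Fix such a $c$, of length $r$, and a division system below it. This defines the monomial $c^q$ for $q\in\mathbb Q^r$. The pure hull of the subgroup generated by $c$ in the torsion-free group $L^\times/I$ is isomorphic to
$$\Lambda=\{q\in\mathbb Q^r:c^q\in L\}.$$
The group $\Lambda$ is free if and only if $\Lambda/\mathbb Z^r$ is finite. Under the duality $T^r\times(\mathbb Q/\mathbb Z)^r\to\mu$, the group $\Lambda/\mathbb Z^r$ is the annihilator of the closed subgroup $\rho_c(G_L)$. It is finite if and only if that subgroup is open. ∎

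Call $(k,D)$ *Kummer* if $L^\times/I$ is locally free for every finite extension $L/k$.

**Lemma 3.2.** *Admissible partial covers are Kummer.*

*Proof.* Put $I_0=\mu\prod_i L_i^\times$, and let $\gamma$ be an $s$-tuple representing a $\mathbb Q$-basis of $I/I_0$. Let $L/k$ be finite, and let $c\in(L^\times)^r$ be independent modulo $I$. Then $L$ is obtained by adjoining all roots of the $\gamma_j$ to a field $L'$ that is finitely generated over $\mathbb Q(I_0)$ and contains $\gamma$ and $c$.

By Fact 1.1 and Lemma 3.1, $\rho_{(\gamma,c)}(G_{L'})\supseteq mT^{s+r}$ for some $m$. Since $G_L=\ker\rho_\gamma$, we get $\rho_c(G_L)\supseteq mT^r$. Apply Lemma 3.1 again. ∎

The next proof is Zilber's back-and-forth argument.

**Lemma 3.3.** *A Kummer partial cover $(k,D)$ with $k$ countable is determined.*

*Proof.* Let $(k^a,W)$ and $(k^a,W')$ be completions. Both $W/D$ and $W'/D$ are countable. Call finite tuples $w$ from $W$ and $w'$ from $W'$, each linearly independent over $D$, *matched* if some $\sigma\in G_k$ sends $\operatorname{ex}(w/j)$ to $\operatorname{ex}(w'/j)$ for all $j$.

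Suppose $\sigma$ matches $w$ with $w'$, and $v=(w,u)$ is an $r$-tuple independent over $D$. Put $c=\operatorname{ex}(v)$, and choose $m$ with $\rho_c(G_{k(c)})\supseteq mT^r$. Choose $u'\in W'$ with $\operatorname{ex}(u'/m)=\sigma\operatorname{ex}(u/m)$, and put $v'=(w',u')$.

The division systems $(\operatorname{ex}(v/j))_j$ and $(\sigma^{-1}\operatorname{ex}(v'/j))_j$ agree at level $m$. So some $\tau\in G_{k(c)}$ carries the first to the second, and $\sigma\tau$ matches $v$ with $v'$.

Going back and forth gives bases of $W$ and $W'$ over $D$ whose corresponding initial segments are matched. They define a linear isomorphism $W\to W'$. The field maps on the fields $k(\operatorname{ex}\mathbb Qw)$, for $w$ an initial segment, are compatible. Their union is the required automorphism of $k^a$. ∎

We now induct on cardinality for all $n$ at once, in the manner of Shelah's theory of excellence.

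**Theorem 3.4.** *Every admissible partial cover is determined.*

*Proof.* We use induction on $\kappa=|k|$. Lemmas 3.2 and 3.3 give the countable case, so let $\kappa$ be uncountable. Write $k=\mathbb Q(I)(a)$ with $a$ finite, $I=\mu\Gamma\prod_i L_i^\times$, and $L_i=\mathbb Q(J_i)^a$. Extend $\bigcup_i J_i$ to a transcendence basis $J$ of $k$.

Expand the field $k$ by predicates for $I,\mu,\Gamma,L_i,J_i$ and $J$. Write it as the union of a continuous chain $(k_\alpha)_{\alpha<\kappa}$ of elementary substructures of size less than $\kappa$, with $k_0$ containing $\mu$, $\Gamma$ and $a$. By elementarity:

* $k_\alpha$ is relatively algebraically closed in $k$, and has transcendence basis $J\cap k_\alpha$;
* $L_i\cap k_\alpha=\mathbb Q(J_i\cap k_\alpha)^a$;
* $I\cap k_\alpha=\mu\Gamma\prod_i(L_i\cap k_\alpha)^\times$, and $k_\alpha=\mathbb Q(I\cap k_\alpha)(a)$.

Let $(k^a,W)$ and $(k^a,W')$ be completions. Let $D_\alpha$, $W_\alpha$ and $W'_\alpha$ be the preimages of $(k_\alpha^a)^\times$ in $D$, $W$ and $W'$. Since $k\cap k_\alpha^a=k_\alpha$, the pair $(k_\alpha,D_\alpha)$ is an admissible partial cover. We construct an increasing chain of isomorphisms
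$$(\sigma_\alpha,f_\alpha):(k_\alpha^a,W_\alpha)\to(k_\alpha^a,W'_\alpha)$$
over $(k_\alpha,D_\alpha)$. At $0$ use the induction hypothesis, and at limits take unions.

Suppose $(\sigma_\alpha,f_\alpha)$ is given. The extension $k_{\alpha+1}/k_\alpha$ is regular, so $k_{\alpha+1}$ and $k_\alpha^a$ are linearly disjoint over $k_\alpha$. Also
$$W_\alpha\cap D_{\alpha+1}=D_\alpha=W'_\alpha\cap D_{\alpha+1}.$$
Hence $(\sigma_\alpha,f_\alpha)$ and the identity of $(k_{\alpha+1},D_{\alpha+1})$ combine to an isomorphism
$$(k_\alpha^ak_{\alpha+1},\,W_\alpha+D_{\alpha+1})\to(k_\alpha^ak_{\alpha+1},\,W'_\alpha+D_{\alpha+1}).$$

The image of $\operatorname{ex}$ on the left is
$$\mu\,\Gamma\,(k_\alpha^a)^\times\prod_i(L_i\cap k_{\alpha+1})^\times.$$
These $n+1$ algebraically closed fields are from an independent system, as witnessed by subsets of $J$. The image together with $a$ generates the field. So this partial cover is admissible, and its field has size less than $\kappa$. By the induction hypothesis the isomorphism extends to $(\sigma_{\alpha+1},f_{\alpha+1})$.

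The union of the chain is the required isomorphism. ∎

The following consequence is a relative form of Zilber's categoricity theorem for covers [Zi, BZ]; compare also [BHP].

**Corollary 3.5.** *Let $(k,W)$ be a cover, and let $\mathcal P=(k(Y,\operatorname{ex}\mathbb QX),\,W\oplus\mathbb QX)$ extend it. Suppose the elements $y\in Y$ and $\operatorname{ex}(x)$, $x\in X$, are algebraically independent over $k$. Then $\mathcal P$ is determined.*

*Proof.* Well-order $X\sqcup Y$. Filter two completions by the algebraic closures of the fields generated by initial segments, together with their full preimages under $\operatorname{ex}$.

Suppose an isomorphism has been built on one such cover $(k',W')$. The next generator is transcendental over $k'$. So the isomorphism extends to $(k'(y),W')$ or to $(k'(\operatorname{ex}\mathbb Qx),W'\oplus\mathbb Qx)$, fixing the new generators. This partial cover is admissible, so Theorem 3.4 extends the isomorphism to the next cover. Take unions at limits. ∎

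## 4. Classification of free ELA-closures

Let $F\lhd K$ with $K$ an ELA-field. Define *layers* in $K$ by $k_0=F^a$, $D_0=D(F)$, and
$$W_n=\exp^{-1}(k_n^\times),\qquad D_{n+1}=k_n+W_n,\qquad k_{n+1}=k_n(W_n,\exp k_n)^a.$$

**Lemma 4.1.**

1. *The partial E-field $F_n=(k_n,D_n)$ is strong in $K$, and $k_n\cap W_n=D_n$.*
2. *Let $X$ and $Y$ be bases of $k_n$ and $W_n$ over $D_n$. Then the elements $e^x$, $x\in X$, and $y\in Y$ form a transcendence basis of $k_{n+1}$ over $k_n$.*
3. *$\operatorname{cl}(F)=\bigcup_n k_n$, and this field is strong in $K$.*
4. *If $A$ is a strong subspace, then $\operatorname{cl}(A)$ is the union of a continuous chain of strong subspaces $A_\alpha$ with $A_0=A$ and $A_{\alpha+1}=A_\alpha\oplus\mathbb Qc_\alpha$. Here exactly one of $c_\alpha$ and $e^{c_\alpha}$ is algebraic over $\langle A_\alpha\rangle$.*

*Proof.* Passing to the algebraic closure does not change $\delta$, so $F_0\lhd K$. Suppose $F_n\lhd K$. If $c\in k_n\cap W_n$, then $\operatorname{td}(\hat c/k_n)=0$, so $c\in D_n$. Thus $X\cup Y$ is a basis of $D_{n+1}$ over $D_n$. For finite tuples $x$ from $X$ and $y$ from $Y$ with distinct entries,
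$$0\le\delta(x,y/F_n)=\operatorname{td}(e^x,y/k_n)-|x|-|y|\le0.$$
This proves (2), and $F_{n+1}\lhd K$ follows from (P3) and (P2).

Part (3) follows from the definition of the layers and (P2). For (4), take $F=\langle A\rangle$, so that $k_n=\langle D_n\rangle^a$. Then adjoin the elements of the successive sets $X\cup Y$ one at a time. ∎

**Theorem 4.2.** *For any partial E-field $F$, the assignment $K\mapsto(k_0,W_0)$ is a bijection from free ELA-closures of $F$, up to isomorphism over $F$, to completions of $(F,D(F))$, up to isomorphism over $(F,D(F))$.*

*Proof.* An isomorphism of closures over $F$ restricts to an isomorphism of completions, so the map is well defined.

*Surjectivity.* Start with a given completion $(k_0,W_0)$ and $D_0=D(F)$. Suppose we have an algebraically closed partial E-field $F_n=(k_n,D_n)$ and an abstract completion $(k_n,W_n)$ of it. Choose bases $X$ of $k_n$ and $Y$ of $W_n$ over $D_n$.

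Regard the elements of $Y$ as indeterminates over $k_n$, and take further indeterminates $t_x$ for $x\in X$. Put
$$k_{n+1}=k_n(Y,(t_x)_x)^a,\qquad D_{n+1}=k_n\oplus\mathbb QY=W_n\oplus\mathbb QX.$$
Let $\exp$ be the given map on $W_n$, and let $(\exp(x/m))_m$ be a division system below $t_x$. The kernel is unchanged.

If $z=u+v$, with $u$ a tuple from $\mathbb QX$ and $v$ a tuple from $\mathbb QY$, then
$$\operatorname{td}(\hat z/k_n)=\operatorname{ldim}(u)+\operatorname{ldim}(v)\ge\operatorname{ldim}(z).$$
So $F_n\lhd F_{n+1}$. Choose any completion of $F_{n+1}$ and continue. The union is a strong ELA-extension of $F$ with exactly these layers. It is therefore a free ELA-closure inducing $(k_0,W_0)$.

*Injectivity.* Let $K$ and $K'$ be free ELA-closures, and use primes for the layers of $K'$. Suppose
$$(\sigma_n,f_n):(k_n,W_n)\to(k'_n,W'_n)$$
is an isomorphism of covers such that $\sigma_n$ and $f_n$ agree on $D_n$ and map it onto $D'_n$. An isomorphism of completions provides this for $n=0$.

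By Lemma 4.1(1), $\sigma_n$ and $f_n$ combine to a linear isomorphism $g:D_{n+1}\to D'_{n+1}$. Take $X,Y$ as in Lemma 4.1(2). Then $\sigma_nX$ and $f_nY$ are bases of the same kind in $K'$. By Lemma 4.1(2) on both sides, $\sigma_n$ extends to a field isomorphism
$$\sigma:k_n(Y,\exp\mathbb QX)\to k'_n(f_nY,\exp\mathbb Q\sigma_nX)$$
with $\sigma(y)=f_n(y)$ and $\sigma(e^{qx})=e^{q\sigma_n(x)}$ for $y\in Y$, $x\in X$ and $q\in\mathbb Q$.

The pair $(\sigma,g)$ commutes with $\exp$ on $D_{n+1}=W_n\oplus\mathbb QX$. Also $\sigma$ and $g$ agree on $D_{n+1}=k_n\oplus\mathbb QY$. By Corollary 3.5, $(\sigma,g)$ extends to an isomorphism $(\sigma_{n+1},f_{n+1})$ of the next covers, and this again satisfies our supposition.

Since $k_n\subseteq D_{n+1}$, the field isomorphism $\bigcup_n\sigma_n:K\to K'$ commutes with $\exp$. It fixes $F$. ∎

**Theorem A** follows from Theorems 3.4 and 4.2. ∎

## 5. Finite presentations

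Let $G=\mathbb G_a\times\mathbb G_m$, written additively. An irreducible subvariety $V\subseteq G^n$ is *free* if no nontrivial integer combination of the additive coordinates, and no nontrivial Laurent monomial in the multiplicative coordinates, is constant on $V$. It is *Kummer-generic* if its preimage $[m]^{-1}V$ under multiplication by $m$ is irreducible for all $m\ge1$. Both properties are invariant under translation and under extension of the algebraically closed base field.

Let $V$ be free and Kummer-generic over an ELA-field $F$. Adjoining a generic point $\hat a$ of $V$, with any division system below $e^a$, gives an extension $F\langle a\rangle$. It preserves the kernel because $V$ is free. Its isomorphism type is determined by $V$, because $\widehat{a/m}$ is generic in $[m]^{-1}V$.

The extension $F\langle a\rangle$ is admissible, so by Theorem A it has a unique free ELA-closure, denoted $F|V$. As in [Ki], an ELA-extension is *finitely presented* if it is isomorphic over $F$ to some $F|V$. By construction:

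> **(∗)** If $F\subseteq K$ are ELA-fields, $\hat a$ is generic in $V$ over $F$, and $F+\mathbb Qa$ is strong in $K$, then $\operatorname{cl}(F,a)\cong F|V$ over $F$, with $a$ corresponding to the generator.

**Lemma 5.1** (compare [Ki, Corollary 3.8]). *If $a$ is $\mathbb Q$-linearly independent over an ELA-field $F$, then for some $m$ the locus $V$ of $\widehat{a/m}$ over $F$ is free and Kummer-generic.*

*Proof.* The kernel is preserved and $I(F)=F^\times$, so $e^a$ is multiplicatively independent modulo $F^\times$. This gives freeness. By Fact 1.1 and Lemma 3.1, $\rho_{e^a}(G_{F(\hat a)})\supseteq mT^n$ for some $m$. Hence for each $j$, the $[j]$-preimages of $\widehat{a/m}$ are all conjugate over $F$. Since $[j]$ is finite étale, every component of $[j]^{-1}V$ has one of them as a generic point. So there is only one component. ∎

**Proof of Theorem B.** Suppose $\delta(\cdot/F)$ is bounded below on $K$. By (P3), extend a finite generating tuple to a tuple $a$ with $F+\mathbb Qa$ strong. Replace $a$ by a basis of this space over $F$, divided by the integer from Lemma 5.1. Then $K\cong F|V$ by (∗).

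Conversely, let $K=F|V$ with generating $n$-tuple $a$. For any tuple $x$,
$$\delta(x/F)=\delta(a/F)+\delta(x/F\langle a\rangle)-\delta(a/F\langle x\rangle)\ge\delta(a/F)-n,$$
because $F\langle a\rangle\lhd K$ and an $n$-tuple has predimension at most $n$. ∎

## 6. The strong exponential-algebraic closure

Integer $n\times n$ matrices act on $G^n$. Call $V\subseteq G^n$, $n\ge1$, *simple* if it is irreducible, free, of dimension $n$, and satisfies $\dim MV>\operatorname{rk}M$ whenever $0<\operatorname{rk}M<n$. A simple Kummer-generic variety is *perfectly rotund*.

A perfectly rotund $V$ over an ELA-field $E$ is *deficient in $E$* if it has a finitely generated field of definition $k\subseteq E$ such that no $\hat b$ with $b\in E^n$ is generic in $V$ over $k$. The field $E$ is *strongly exponentially-algebraically closed* (*seac*) if no variety is deficient in it [Ki, Lemma 6.8].

We prove Theorem C by extending the decomposition of [Ki, §5] to infinitely generated extensions.

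### Blocks

**Lemma 6.1.** *Let $U,V\subseteq G^n$ be simple and defined over an algebraically closed field $k$. If $V=U+\hat c$, then $e^c\in k^n$ and $\operatorname{td}(\hat c/k)<n$.*

*Proof.* The identity component of the stabiliser of $U$ is $R\times S$, where $R$ is a vector group and $S$ is a torus. Its dimension is less than $n$. Otherwise $U$ would be one of its cosets, and freeness would force $R\times S=G^n$, which has dimension $2n$.

Suppose $d=\dim S>0$. Choose $M$ of rank $n-d$ killing $S$. Then $\dim MU\le n-d$, contradicting simplicity. So $S$ is trivial.

Finally, $\hat c$ lies in $\{g:U+g=V\}$, which is a coset of the stabiliser and is defined over $k$. ∎

**Lemma 6.2.** *Let $A$ be a strong subspace of an ELA-field $K$. Let $V\subseteq G^n$ be simple and defined over a subfield $k$ of $\langle A\rangle$. Let $b\in K^n$, with $\hat b$ generic in $V$ over $k$. Then either $b\in A^n$, or $\hat b$ is generic in $V$ over $\operatorname{cl}(A)$.*

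*Proof.* Suppose $b\notin A^n$, and put $r=n-\operatorname{ldim}(b/A)<n$. Choose $M$ of rank $r$ with $Mb\in A^n$. If $r>0$, then
$$\operatorname{td}(\hat b/\langle A\rangle)\le n-\dim MV<n-r,$$
contradicting strongness. So $r=0$, and strongness makes $\hat b$ generic over $\langle A\rangle$.

This argument applies to every strong subspace containing $A$ but not $b$. So it remains to show $b\notin\operatorname{cl}(A)^n$. Otherwise, $b$ first appears at some stage $A_\alpha\oplus\mathbb Qc_\alpha$ of the chain in Lemma 4.1(4). Then $b$ is linearly independent over $A_\alpha$, so $n=1$, and one of $b,e^b$ is algebraic over $\langle A_\alpha\rangle$. But $\hat b$ is generic over that field in the free variety $V$, a contradiction. ∎

Let $E\lhd K$ be ELA-fields. A *block* over $E$ is a minimal subspace $B\supsetneq E$ of finite dimension over $E$ with $\delta(B/E)=0$. Blocks are strong, by (P3). Below, the *locus of a basis* $b$ means the locus of $\hat b$.

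If $b$ is a finite basis of a subspace $B$ over $E$, with locus $V$, then $\delta(Mb/E)=\dim MV-\operatorname{rk}M$. So $B$ is a block if and only if $V$ is simple.

The *type* of $B$ is the isomorphism type of $\langle B\rangle$ over $E$. By Lemma 5.1, some basis has a perfectly rotund locus $V$. This variety determines the type, which we denote by $[V]_E$. Conversely, for any perfectly rotund $V$ over $E$, the extension $E|V$ is strong and contains a block of type $[V]_E$.

**Lemma 6.3.** *Let $E\subseteq E'$ be strong ELA-subfields of $K$.*

1. *If $B\not\subseteq E'$ is a block of type $[V]_E$, then $E'+B$ is a block of type $[V]_{E'}$. No other block over $E$ has the same sum with $E'$.*
2. *For perfectly rotund $V,V'$ over $E$, we have $[V]_E=[V']_E$ if and only if $[V]_{E'}=[V']_{E'}$.*

*Proof.* By Lemma 6.2, each basis of $B$ has the same locus over $E'$ as over $E$. This gives the first assertion of (1). Applied inside $E'|V$, it gives the forward implication of (2).

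For the remaining assertions, let $b$ be a basis of $B$, and let $b'$ be a basis of $E'+B$ over $E'$ whose locus $V'$ over $E'$ is defined over $E$. It suffices to show that $b'$ is a basis of $B$ over $E$.

Write $b'=Mb+c$, with $M\in\mathrm{GL}_n(\mathbb Q)$ and $c\in(E')^n$. The locus $U$ of the basis $Mb$ over $E'$ is simple and defined over $E$, and $V'=U+\hat c$. Lemma 6.1 gives $e^c\in E^n$, and so $c\in E^n$. ∎

**Lemma 6.4.** *Let $(B_i)_{i<\lambda}$ be distinct blocks over $E$ in $K$. Then $\operatorname{cl}(E+\sum_iB_i)$ is strong in $K$, and its blocks over $E$ are exactly the $B_i$. Its isomorphism type over $E$ depends only on the number of $B_i$ of each type.*

*Proof.* Put $E_\alpha=\operatorname{cl}(E+\sum_{i<\alpha}B_i)$. We prove the first two assertions for each $E_\alpha$ by induction. Limit stages are immediate.

By the induction hypothesis $B_\alpha\not\subseteq E_\alpha$. So $E_\alpha+B_\alpha$ is a block over $E_\alpha$, and its closure $E_{\alpha+1}$ is strong. Let $B$ be a block over $E$ contained in $E_{\alpha+1}$ but not in $E_\alpha$. Lemma 6.2 gives $B\subseteq E_\alpha+B_\alpha$. By minimality $E_\alpha+B=E_\alpha+B_\alpha$, and so $B=B_\alpha$ by Lemma 6.3.

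If $B_\alpha$ has type $[V_\alpha]_E$, then $E_{\alpha+1}\cong E_\alpha|V_\alpha$ over $E_\alpha$ by (∗). Given two families with the same number of blocks of each type, enumerate them so that types correspond. An isomorphism is then built by transfinite induction. ∎

**Lemma 6.5.** *If $E\lhd K$, $K$ is seac, and $V\subseteq G^n$ is deficient in $E$, then $K$ has infinitely many blocks of type $[V]_E$.*

*Proof.* Let $k$ witness deficiency. Choose $b_1,b_2,\dots\in K^n$, with $\hat b_j$ generic in $V$ over $k(\hat b_1,\dots,\hat b_{j-1})$. No $b_j$ lies in $E^n$. By Lemma 6.2, each $\hat b_j$ is generic over $E$, so $b_j$ spans a block of type $[V]_E$.

Suppose $b_i$ and $b_j$ span the same block, with $i<j$. Write $b_j=Mb_i+c$, with $M\in\mathrm{GL}_n(\mathbb Q)$ and $c\in E^n$. The locus $U$ of the basis $Mb_i$ over $E$ is defined over $k^a$, and $V=U+\hat c$. By Lemma 6.1,
$$\operatorname{td}(\hat b_j/k(\hat b_i))\le\operatorname{td}(\hat c/k)<n,$$
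a contradiction. ∎

**Lemma 6.6.** *Let $E'=\operatorname{cl}(E+\sum_iB_i)$ for blocks $B_i$ over $E$. Let $V\subseteq G^n$ be perfectly rotund over $E'$ and not deficient in $E'$. Then $[V]_{E'}=[V']_{E'}$ for some perfectly rotund $V'$ defined over $E$.*

*Proof.* It suffices to find $u\in(E')^n$ such that $V-\hat u$ is defined over $E$.

The variety $V$ is defined over $E''=\operatorname{cl}(E+B_1+\dots+B_r)$ for finitely many of the blocks. By (P3), choose a finite tuple $a$ from $E''$ such that $V$ is defined over $\mathbb Q(a)$, and $A=E+\mathbb Qa$ is strong and contains $B_1,\dots,B_r$. Then $\operatorname{cl}(A)=E''$.

Choose a finitely generated field $k\subseteq E$ with $\operatorname{td}(\hat a/k)=\operatorname{td}(\hat a/E)$. Since $V$ is not deficient, there is $b\in(E')^n$ with $\hat b$ generic in $V$ over $k(\hat a)$. Lemma 6.2 leaves two cases.

*Case 1: $b\in A^n$.* Write $b=u+c$, with $u\in(\mathbb Qa)^n$ and $c\in E^n$. Then $V-\hat u$ is the locus of $\hat c$ over $k(\hat a)^a$. As $\hat c$ lies in $E$, it is algebraically independent from $\hat a$ over $k$. So this locus is defined over $k^a\subseteq E$.

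*Case 2: $\hat b$ is generic over $E''$.* The field $E'$ is generated over $E''$ by the blocks $E''+B_i$ with $B_i\not\subseteq E''$. By Lemma 6.4, the block $E''+\mathbb Qb$ is one of them. So $b=u+c$, where $u\in(E'')^n$ and $c$ is a basis of some $B_i$ over $E$. Then $V-\hat u$ is the locus of $\hat c$ over $E''$, which is defined over $E$ by Lemma 6.2. ∎

### Proof of Theorem C

**Existence.** Put $F_0=F$. For each block type over $F_n$ that has a representative deficient in $F_n$, choose one such representative $V$ and list it $\aleph_0$ times. Obtain $F_{n+1}$ by making the extensions $E\mapsto E|V$ along this list, taking unions at limits. Thus $F_{n+1}$ is strong over $F_n$, and is generated by $\aleph_0$ distinct blocks of each of these types. Put $F^\sim=\bigcup_nF_n$.

Let $V$ be perfectly rotund and defined over a finitely generated field $k\subseteq F_n$. Either $F_n$ has a point $\hat b$ generic in $V$ over $k$, or $V$ is deficient in $F_n$ and $F_{n+1}$ has such a point. So $F^\sim$ is seac.

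If $K$ is seac, then by Lemmas 6.5 and 6.4 every strong embedding $F_n\to K$ extends to a strong embedding of $F_{n+1}$. Taking unions gives the embedding property.

**Uniqueness.** We first prove two facts about $F^\sim$.

*(i) Let $E$ be an ELA-field with $F\subseteq E\lhd F^\sim$. Then $F^\sim$ has only countably many blocks over $E$ of each type.*

Put $E_n=\operatorname{cl}(E+F_n)$. Then $E_{n+1}$ is generated over $E_n$ by the spaces $E_n+B$, where $B\not\subseteq E_n$ is a block of $F_{n+1}$ over $F_n$. By induction and Lemmas 6.3 and 6.4, each $E_n$ is strong, and $E_{n+1}$ has countably many blocks over $E_n$ of each type.

A block $B$ of type $[V]_E$ lies in $E_{n+1}$ but not in $E_n$ for some $n$. It is determined by the block $E_n+B$, which has type $[V]_{E_n}$. This proves (i).

*(ii) Every finite tuple from $F^\sim$ lies in a subspace $Y\supseteq F$ of finite dimension over $F$ with $\delta(Y/F)=0$.*

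By construction and Lemma 4.1(4), $F^\sim$ is the union of a continuous chain of subspaces starting at $F$. Its steps have the form $A_{\alpha+1}=A_\alpha+\mathbb Qb$, with $b$ finite and $\delta(b/A_\alpha)=0$.

Given a tuple in $A_{\alpha+1}$, choose a finite $a$ from $A_\alpha$ such that the tuple lies in $F+\mathbb Qa+\mathbb Qb$. Take $a$ large enough that both terms of $\delta(b/A_\alpha)$ are already attained over $F+\mathbb Qa$. By induction on $\alpha$, enlarge $a$ within $A_\alpha$ so that $\delta(a/F)=0$. Then $\delta(a,b/F)=0$. This proves (ii).

Now let $P$ be any seac field with $F\subseteq P\lhd F^\sim$. Put $P_0=F$, and let $P_{n+1}$ be the ELA-field generated by $P_n$ and all blocks over $P_n$ in $P$. These fields are strong, by Lemma 6.4.

*(iii) $P$ is the union $P_\omega$ of the $P_n$.*

Suppose $x\in P\smallsetminus P_\omega$, and take $Y\ni x$ as in (ii). By (P1),
$$\delta(Y/P_\omega)\le\delta(Y/Y\cap P_\omega)=-\delta(Y\cap P_\omega/F)\le0.$$
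As $P_\omega$ is strong, $X=Y+P_\omega$ satisfies
$$0=\delta(X/P_\omega)=\delta(X\cap P/P_\omega)+\delta(X/X\cap P).$$
Both summands are nonnegative, the second because it is at least $\delta(X/P)$. So the first is zero, and $X\cap P$ contains a block over $P_\omega$. The locus of a basis of that block is defined over some $P_n$. The basis then spans a block over $P_n$, and so lies in $P_{n+1}$. This contradiction proves (iii).

*(iv) For $n\ge1$, the number of blocks in $P$ of a given type over $P_n$ is $0$ if the type has a representative defined over $P_{n-1}$, and $\aleph_0$ otherwise.*

In the first case, a block of that type would have a basis spanning a block over $P_{n-1}$. That basis would lie in $P_n$, which is impossible. In the second case, every representative is deficient in $P_n$ by Lemma 6.6. Now apply Lemma 6.5 and (i).

Finally, let $P$ and $P'$ both have the property stated in Theorem C. Both embed strongly in $F^\sim$ over $F$, so both satisfy (iii) and (iv). They embed in each other over $F$, so they have the same number of blocks of each type over $F$. Lemma 6.4 gives $P_1\cong P'_1$ over $F$.

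For $n\ge1$, an isomorphism $P_n\to P'_n$ carrying $P_{n-1}$ onto $P'_{n-1}$ preserves the numbers in (iv). By Lemma 6.4 it extends to an isomorphism $P_{n+1}\to P'_{n+1}$. By (iii), the union is an isomorphism $P\to P'$ over $F$. ∎

## 7. Strong independence is stable

For a subset $X$ of an ELA-field $K$, let $[X]$ be the smallest strong ELA-subfield containing $X$ and the kernel. By (P2) it exists, it is unchanged in strong extensions of $K$, and it is the directed union of the fields $[X_0]$ for finite $X_0\subseteq X$.

*Strong independence* [AHKK, §6], written $A\downarrow_CB$, means that $[AC]$ and $[BC]$ are algebraically independent over $[C]$, and that $[AC]+[BC]$ is strong in $K$.

We verify the axioms for a stable independence relation as listed in [AHKK, §2]. The new ingredient is the uniqueness in Lemma 7.1. The arguments that do not use it are standard, and are included for completeness.

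**Lemma 7.1.** *Let $C\lhd A$ and $C\lhd B$ be ELA-fields. There is an ELA-field $N$ in which $A$ and $B$ embed strongly over $C$, with $A\downarrow_CB$ and $N=[AB]$. It is unique up to isomorphism over $A\cup B$.*

*Proof.* Let $P=\operatorname{Frac}(A\otimes_CB)$, with domain $A+B$ and $\exp(a+b)=e^ae^b$. If $e^ae^b=1$, then $e^a,e^b\in A\cap B=C$, so $a,b\in C$. Thus the kernel is preserved.

For $x$ from $A$ we have $\delta(x/B)=\delta(x/C)\ge0$. So $B\lhd P$, and symmetrically $A\lhd P$. By Lemma 4.1(3), the fields $N$ in the statement are exactly the free ELA-closures of $P$.

Extending a transcendence basis of $C$ to bases of $A$ and $B$ shows that $A,B$ are from an independent system. So $P$ is admissible, and Theorem A applies. ∎

**Lemma 7.2.** *Let $D\subseteq B$ be strong ELA-subfields of $K$, and let $X\supseteq D$ be a subspace. Suppose $\langle X\rangle$ is algebraically independent from $B$ over $D$, and $X+B$ is strong. Then $X$ is strong and $[X]\downarrow_DB$.*

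*Proof.* We have $X\cap B=D$, so $\delta(x/X)=\delta(x/D)\ge0$ for $x$ from $B$. Hence $X$ is strong in $X+B$, and so in $K$. It follows that $[X]=\operatorname{cl}(X)$.

We show that both hypotheses persist along the chain $X_{\alpha+1}=X_\alpha\oplus\mathbb Qc$ of Lemma 4.1(4). Suppose $c\in X_\alpha+B$. Subtracting an element of $X_\alpha$, we may assume $c\in B$. Then $c$ or $e^c$ lies in $B\cap\langle X_\alpha\rangle^a=D$. So $c\in D$, which is absurd.

Thus $c\notin X_\alpha+B$, and strongness gives
$$1\le\operatorname{td}(\hat c/\langle X_\alpha+B\rangle)\le\operatorname{td}(\hat c/\langle X_\alpha\rangle)=1.$$
So independence persists, and $X_{\alpha+1}+B$ is strong by (P3). Both properties pass to unions. ∎

**Proof of Theorem D.** Lemma 7.1 gives amalgamation. Consequently, two tuples $a_1,a_2$ have the same Galois type over $C$ exactly when there is an isomorphism $[Ca_1]\to[Ca_2]$ fixing $C$ and sending $a_1$ to $a_2$.

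Invariance, normality, existence and symmetry are immediate from the definition. Finite character follows by taking directed unions.

*Monotonicity and base monotonicity.* We may assume that $C\subseteq A$ and $C\subseteq D\subseteq B$ are strong ELA-subfields, with $A\downarrow_CB$. Lemma 7.2 with $X=A+D$ gives both $A\downarrow_CD$ and $A\downarrow_DB$.

*Transitivity.* With the same inclusions, suppose $A\downarrow_CD$ and $[AD]\downarrow_DB$. Then $A$ and $B$ are algebraically independent over $C$. For $x$ from $[AD]$ we have $\delta(x/A+B)=\delta(x/A+D)\ge0$. So $A+B$ is strong in $[AD]+B$, and hence in $K$.

*Local character.* Let $a$ be finite and let $B$ be any set. By (P3), extend $a$ to a finite $a'$ with $[B]+\mathbb Qa'$ strong. Choose a finite $B_0\subseteq B$ with $\operatorname{td}(\widehat{a'}/[B_0])=\operatorname{td}(\widehat{a'}/[B])$. Lemma 7.2 with $X=[B_0]+\mathbb Qa'$ gives $a'\downarrow_{B_0}B$, and so $a\downarrow_{B_0}B$. By base monotonicity the same holds for all larger finite subsets of $B$. This is club local character.

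*Extension.* Suppose $a\downarrow_CB$ in $K$. Amalgamate $K$ with a copy $[a'BC]$ of $[aBC]$ over $[BC]$, as in Lemma 7.1. Then $a'$ has the Galois type of $a$ over $BC$, and $a'\downarrow_{BC}K$. Transitivity gives $a'\downarrow_CK$.

*Stationarity.* Let $M$ be a strong ELA-subfield. Suppose $a_1,a_2$ have the same Galois type over $M$, and $a_i\downarrow_MB$ for $i=1,2$. By uniqueness in Lemma 7.1, the isomorphism $[Ma_1]\to[Ma_2]$ and the identity of $[MB]$ extend to an isomorphism $[MBa_1]\to[MBa_2]$. So the Galois types over $MB$ agree.

*3-amalgamation.* Suppose $M_i\downarrow_MM_j$ in $M_{ij}$ for $1\le i<j\le3$. Let $N$ be the amalgam of $M_1$ and $M_{23}$ over $M$ from Lemma 7.1. By uniqueness, $[M_1M_2]$ computed in $N$ is isomorphic over $M_1\cup M_2$ to the same field computed in $M_{12}$. Amalgamate $N$ with $M_{12}$ over this field. Then do the same with $M_{13}$ over $[M_1M_3]$. The resulting diagram commutes, and $M_1\downarrow_MM_{23}$.

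*Counting types.* By (P3) and Lemma 5.1, a finite tuple in a strong extension of $F$ lies in a strong subspace $F+\mathbb Qb$, where the locus $V$ of $\hat b$ is free and Kummer-generic. By (∗), its Galois type is determined by $V$ and its coordinates in $F\oplus\mathbb Qb$. This gives at most $|F|$ types. The elements of $F$ give $|F|$ distinct types. ∎

## 8. The limits of uniqueness

By Theorem 4.2, each part of Theorem E is a statement about completions.

### Proof of Theorem E(1)

By Pontryagin's criterion, a countable locally free group is free. So the stated condition says that $(F,D(F))$ is Kummer. Lemma 3.3 shows that it is sufficient.

Suppose it fails. By Lemma 3.1, there are a finite extension $L/F$ and a tuple $c\in(L^\times)^r$, independent modulo $I(F)$, such that the profinite group $T^r/\rho_c(G_L)$ is infinite. This group has cardinality $2^{\aleph_0}$. So the division systems below $c$ fall into $2^{\aleph_0}$ conjugacy classes over $L$. As $[L:F]$ is finite, the same holds over $F$.

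Each of these systems occurs as $(\operatorname{ex}(w/m))_m$ in some completion. A completion is countable, so it realises only countably many conjugacy classes, and isomorphic completions realise the same classes. Hence there are at least $2^{\aleph_0}$ completions. Since they are countable structures, there are no more. ∎

### Proof of Theorem E(2)

Write the group algebra $F[H]$ with basis $t^h$, $h\in H$. Let $S\subseteq H$ be a maximal $\mathbb Z$-independent set. Adjoin to $\operatorname{Frac}F[H]$ new indeterminates $u_s$, $s\in S$, with division systems below them. Call the resulting field $F_H$, and set
$$D=D(F_H)=F\oplus\bigoplus_{s\in S}\mathbb Q\,t^s,\qquad\exp(q\,t^s)=u_s^q.$$
This extension preserves the kernel, and $F_H$ is algebraic over $D\cup I(F_H)$. It is strong, since $\delta(x/F)=\operatorname{ldim}(x/F)$ for $x$ from $D$.

For a completion $(F_H^a,W)$, put $N_W=\operatorname{ex}^{-1}(\{t^h:h\in H\})$. This gives an exact sequence
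$$0\to Z\to N_W\to H\to0.$$
An isomorphism of completions over $(F_H,D)$ fixes $Z$ and every $t^h$. So it preserves the class of this sequence in $\operatorname{Ext}(H,Z)$. We show that the resulting map on isomorphism classes is bijective.

*Injectivity.* Let $f:N_W\to N_{W'}$ be an equivalence of extensions. Choose $w_s\in N_W$ above $s$, and put $w'_s=f(w_s)$. Consider the partial cover
$$\mathcal P=\Big(F\big(u_s^q,\operatorname{ex}(qw_s):s\in S,\ q\in\mathbb Q\big),\ D\oplus\bigoplus_s\mathbb Qw_s\Big),$$
and define $\mathcal P'$ in the same way from the $w'_s$. The $u_s$ and $t^s$ are algebraically independent over $F$. So there is an isomorphism $\mathcal P\to\mathcal P'$ that fixes the field $F$, the elements $u_s^q$ and the space $D$, and sends $w_s$ to $w'_s$.

Every $v\in N_W$ has a positive multiple in $Z+\sum_s\mathbb Zw_s$. So $v$ belongs to the vector space of $\mathcal P$, and the isomorphism sends it to $f(v)$. Hence every $t^h$ belongs to the field of $\mathcal P$ and is fixed. The isomorphism is therefore over $(F_H,D)$. By Corollary 3.5 it extends to the two completions.

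*Surjectivity.* Let $0\to Z\to N\xrightarrow{\pi}H\to0$ be exact. Then $N$ is torsion-free. Let $U$ be the sum of $D$ and $\mathbb Q\otimes N$, amalgamated over $\mathbb QZ$. Since $H$ is torsion-free, $D\cap N=Z$ in $U$.

So $\exp$ on $D$ and the map $v\mapsto t^{\pi(v)}$ on $N$ combine to a homomorphism on $D+N$. It extends to $U\to(F_H^a)^\times$ because the target is divisible. Lifts of the elements of $S$ form a basis of $U$ over $D$, and the $t^s$ are independent modulo $I(F_H)$. So the kernel is still $Z$. Any completion $(F_H^a,W)$ of $(F_H^a,U)$ then has $N_W=N$.

*Independence.* Take $F$ countable with $Z\cong\mathbb Z$. Then $F_H$ has a unique free ELA-closure exactly when $\operatorname{Ext}(H,\mathbb Z)=0$, that is, when $H$ is a Whitehead group.

ZFC proves that there is a non-free, strongly $\aleph_1$-free group $H$ of cardinality $\aleph_1$. By Shelah's theorem [Sh] (see also [Ek]), no such group is Whitehead if $V=L$, and every such group is Whitehead under Martin's axiom with $2^{\aleph_0}>\aleph_1$. For these $H$, the free ELA-closure of $F_H$ is therefore not unique under the first hypothesis and unique under the second. ∎

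### Proof of Theorem E(3)

Let $\wp$ and $\sigma$ be the Weierstrass functions of a lattice with algebraic invariants $g_2,g_3$. Work in an algebraic closure of the field of meromorphic functions of $(x,y)\in\mathbb C^2$. Put
$$(\ell_1,\ell_2,\ell_3,\ell_4)=(x,\ y,\ x+y,\ x-y),\qquad L_i=\mathbb Q(\wp(\ell_i))^a.$$
Let $k=L_1L_2L_3L_4$ and $I=\prod_i L_i^\times$. Consider the element of $k$ given by the classical identity
$$c(x,y)=\wp(y)-\wp(x)=\frac{\sigma(x+y)\,\sigma(x-y)}{\sigma(x)^2\,\sigma(y)^2}.$$

*The class of $c$ in $k^\times/I$ is divisible by every positive integer.* The division function $\psi_m(z)=\sigma(mz)/\sigma(z)^{m^2}$ lies in $\mathbb Q^a(\wp(z),\wp'(z))$. Both $\wp(\ell_i/m)$ and $\wp'(\ell_i/m)$ lie in $L_i$. Hence $c(x/m,y/m)\in k$, and
$$\frac{c(x,y)}{c(x/m,y/m)^{m^2}}=\frac{\psi_m(\ell_3/m)\,\psi_m(\ell_4/m)}{\psi_m(\ell_1/m)^2\,\psi_m(\ell_2/m)^2}\in I.$$

*The class of $c$ is nontrivial.* The derivations $\partial_x,\partial_y$ extend to the algebraic closure and preserve each $L_i$. The map
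$$\Theta(g)=(\partial_x+\partial_y)\,\partial_y\big(\partial_xg/g\big)$$
takes products to sums, and vanishes on $L_1^\times$, $L_2^\times$ and $L_4^\times$. The identity for $c$ gives $\Theta(c)=-2\wp'(x+y)$.

Suppose $c=c_1c_2c_3c_4$ with $c_i\in L_i^\times$. Since $\partial_x=\partial_y$ on $L_3$, the element $h=\partial_xc_3/c_3\in L_3$ satisfies $\partial_x^2h=-\wp'(x+y)$. Take the normalised trace of $h$ down to $\mathbb Q^a(\wp(\ell_3),\wp'(\ell_3))$; this commutes with $\partial_x$. We obtain an elliptic function $h_0$ with $h_0''=-\wp'$. It has exactly one pole modulo the lattice, and that pole is simple. This is impossible.

So $k^\times/I$ is not locally free. Moreover all roots of $c$ lie in $k$, so no two distinct division systems below $c$ are conjugate over $k$. Thus [BZ, Theorem 2.3] fails without its independence hypothesis, which answers the question in [BZ, Remark 2.1].

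Finally, embed the countable field $k$ in $\mathbb C$, and let $D$ be the preimage of $I$ under the complex exponential. This is a $\mathbb Q$-vector space of countable dimension. Identify it with a subspace of $k$ by any $\mathbb Q$-linear embedding. This makes $k$ a partial E-field with cyclic kernel and image $I$. It satisfies every condition of admissibility except independence of the $L_i$. By part (1), it has $2^{\aleph_0}$ free ELA-closures. ∎

## References

[AHKK] V. Aslanyan, R. Henderson, M. Kamsma, J. Kirby, *Independence relations for exponential fields*, Ann. Pure Appl. Logic 174 (2023), 103288; arXiv:2211.03071.

[BHP] M. Bays, B. Hart, A. Pillay, *Universal covers of commutative finite Morley rank groups*, J. Inst. Math. Jussieu 19 (2020).

[BK] M. Bays, J. Kirby, *Pseudo-exponential maps, variants, and quasiminimality*, Algebra Number Theory 12 (2018); arXiv:1512.04262.

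[BZ] M. Bays, B. Zilber, *Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic*, Bull. London Math. Soc. 43 (2011); arXiv:0704.3561.

[Ek] P. C. Eklof, *Whitehead's problem is undecidable*, Amer. Math. Monthly 83 (1976), 775–788.

[Ki] J. Kirby, *Finitely presented exponential fields*, Algebra Number Theory 7 (2013), 943–980; arXiv:0912.4019.

[Ki2] J. Kirby, *A note on the axioms for Zilber's pseudo-exponential fields*, Notre Dame J. Formal Logic 54 (2013); arXiv:1006.0894.

[KZ] J. Kirby, B. Zilber, *Exponentially closed fields and the conjecture on intersections with tori*, Ann. Pure Appl. Logic 165 (2014); arXiv:1108.1075.

[Sh] S. Shelah, *Infinite abelian groups, Whitehead problem and some constructions*, Israel J. Math. 18 (1974), 243–256.

[Zi] B. Zilber, *Covers of the multiplicative group of an algebraically closed field of characteristic zero*, J. London Math. Soc. (2) 74 (2006).

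Statement numbers refer to the arXiv versions where these are listed.
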